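\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\ee}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}

\title[Hawkes Processes without Event Times]{Identification of General Multivariate Hawkes Processes and Induced Population Processes without Event Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper asks how much of a general multivariate Hawkes process can be recovered when event times and intensity jumps are unobserved.
We prove that the joint law of the total counts determines every base rate and the entire distribution of every integrated intensity jump, and hence the directed Hawkes graph.
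The result holds in every dimension, allows cycles and arbitrary decay functions, and needs no parametric, moment, or genericity assumption.
It follows from a rigidity theorem for branching networks, by which identification can fail only at nodes with elliptic variance functions.
Under a condition on small self-exciting jumps, we also prove that the joint law of two populations at a single time decides whether one directly excites the other, even in the presence of hidden components and common shocks.
Examples show that the first result fails for jumps shared across components, and that no fixed number of probability ratios suffices.
\end{abstract}

\maketitle

\section{Introduction}

To contain a contagion, one needs to know who infects whom.
The usual evidence is temporal: events in one population, market, or network tend to be followed by events in another.
Yet timing is often the least reliable part of the data.
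Infections and insurance claims are reported with unknown delays, many outbreaks are recorded only through their final sizes, and a prevalence survey sees a population only once.

Multivariate Hawkes processes (\cite{H71}) are a standard model of such contagion.
Karim, Laeven, and Mandjes \cite{KLM} study them in a general form, with arbitrary decay functions, independent random intensity jumps, and arbitrary sojourn times.
They solve the forward problem: given the model, they characterize the joint law of the counts, or of the induced populations, at a given time.
One of their stated motivations is identification and statistical inference.
This raises the inverse problem.
A vector of counts does not say which event came first, so can its law reveal the network?

In this paper, we give two positive answers.
The first concerns total counts, observed either as final sizes or over a long horizon with unknown reporting delays.
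Theorem~\ref{thm:main} states that \textit{two general Hawkes processes have the same law of total counts if and only if they have the same base rates and the same distribution of the integrated jump along every directed edge}.
Thus, once the timing is erased, only the shapes of the decay functions are lost.
The unknowns include $d^2$ arbitrary probability distributions, and the only assumption on them is that clusters are finite.
The inverse map is moreover continuous, which gives a consistent nonparametric estimator.

The proof starts from a change of variables that turns the joint transform into a sum of residues, one for each component.
If two different models have the same transform, these residues force an algebraic relation between them, and the self-excitation of two components must be described by a possibly degenerate elliptic function.
For branching networks with arbitrary inputs and offspring laws, this yields Theorem~\ref{thm:general}, and elliptic exceptions do occur.
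For Hawkes processes, the non-negativity of the jumps rules all of them out.

The second answer concerns the population process at one fixed time.
Here we allow any number of hidden components, as well as random base rates with arbitrary dependence across components and over time.
One might expect contagion and common shocks to be indistinguishable in this setting.
Nevertheless, Theorem~\ref{thm:snapshot} and Corollary~\ref{cor:snapshot} show that \textit{the bivariate law of $(Q_i(t),Q_j(t))$ at a single time $t$ decides whether $j$ directly excites $i$}.
This result has more hypotheses than the first.
The decay functions must be bounded and bounded away from zero on the observation window, each jump must be either absent or almost surely positive, and the self-exciting jumps must satisfy a doubling condition at zero.
The last condition holds for exponential, gamma, and Lomax jumps and in the absence of self-excitation, but not for constant positive jumps.

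Our work connects to three lines of research.
First, the forward theory rests on the cluster representation of \cite{HO74}.
Besides \cite{KLM}, it includes the cumulant formulas of \cite{JHR15}, the heavy-tail asymptotics for cluster sizes in \cite{BLWZ25}, and the computation of multitype final-size laws in \cite{ON26}.
From this theory we use only the cluster representation and the resulting fixed-point equations.

Second, there is a literature on identifying Hawkes networks.
With exact event times and constant jumps, second-order statistics suffice (\cite{BM16}).
The closest work to ours is that of Achab et al.\ \cite{ABGMM18}, who estimate the branching matrix from the first three integrated cumulants; see \cite{TEGKT21} for robustness to timing noise.
They take the jumps to be constant, and their consistency theorem has identifiability as a hypothesis.
Jung and Lee \cite{JL26}, also with constant jumps, add one latent common signal and prove generic local identification in dimensions two and three.
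Separating contagion from heterogeneity is a much older problem (\cite{F43,BN52}).
We know of no earlier result that identifies unknown jump distributions from multivariate total counts, or the Hawkes graph from the law at one time.

Third, in causal discovery, non-Gaussian noise identifies acyclic linear models (\cite{SHHK06}).
Analogues for counts are known for acyclic graphs with Bernoulli or Poisson offspring (\cite{QXCCH24,XQ24,GCH26}).
The device of isolating a few nodes by setting the other coordinates to zero appears in \cite{XQ24,GCH26}.
The identification proof in \cite{GCH26} removes sinks one at a time, which is not possible when there are cycles.
Recovery of dynamics from a one-time law has mainly been studied for diffusions; see \cite{VH20,SD26}.
The idea behind our rigidity theorem comes from elsewhere, namely Lie's theorem on surfaces of double translation (\cite{L83}).
The use of power sums to pass from moment identities to a curve goes back to \cite{W58,HL75}.
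Our proofs do not invoke these results.

The paper proceeds as follows.
Section~\ref{sec:model} introduces the model and a normal form for its transform, and Section~\ref{sec:residues} derives the residue formula.
Section~\ref{sec:total} treats total counts and Section~\ref{sec:snapshot} treats a single snapshot.
Section~\ref{sec:examples} gives examples, and Section~\ref{sec:conclusions} concludes.
Three supporting arguments are in the Appendix.

\section{Model and Branching Structure}\label{sec:model}

We write $[d]=\{1,\dots,d\}$, $\bm z^{\bm k}=\prod_i z_i^{k_i}$, and $|\bm k|=\sum_i k_i$, and we let $\bm e_j$ be the $j$-th unit vector.
In a double index $ij$, the source is $j$ and the target is $i$.

\subsection{Definition and total counts}

The model is that of \cite{KLM}, started empty.

\begin{definition}[\textsc{General Hawkes process}]\label{def:hawkes}
For $i,j\in[d]$, let $\mu_i>0$, let $g_{ij}\geqslant0$ satisfy $0<\|g_{ij}\|:=\int_0^\infty g_{ij}(v)\dd v<\infty$, and let $B_{ij}$ be a non-negative random variable.
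The counting process $\bm N(\cdot)$ has intensities
\[
\lambda_i(t)=\mu_i+\sum_{j=1}^d\int_{(0,t)}B_{ij}(s)\,g_{ij}(t-s)\dd N_j(s).
\]
The jumps $B_{ij}(s)$ are distributed as $B_{ij}$ and are independent across events and across targets.
Each event in component $j$ stays for an independent sojourn time distributed as $J_j\in[0,\infty]$, and $Q_j(t)$ counts those present at time $t$.
The \textit{Hawkes graph} has an edge $j\to i$ if $\pp(B_{ij}>0)>0$.
\end{definition}

We construct the process through its cluster representation (\cite{HO74,KLM}).
Immigrants arrive in the components as independent Poisson processes with rates $\mu_j$.
An event in component $j$ at time $s$ has children in component $i$ according to a Poisson process with intensity $B_{ij}(s)g_{ij}(\cdot-s)$.
The number of these children is mixed Poisson, with random mean distributed as the \textit{integrated jump}
\[
A_{ij}:=B_{ij}\|g_{ij}\|.
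\]
Throughout, \textit{all clusters are assumed to be almost surely finite}.
This holds under the usual stability condition that $(\ee A_{ij})$ has spectral radius less than one.

Let $w_j(\bm z)$ be the generating function of the vector of event counts in a cluster founded in component $j$, the founder included.
Let the \textit{final size} $\bm Z$ be the sum of these vectors over all clusters founded during $[0,1]$.
Then, for $\bm z\in[0,1]^d$,
\begin{equation}\label{eq:total}
w_j=z_j\prod_{i=1}^d\ee\, e^{A_{ij}(w_i-1)},
\qquad
K(\bm z):=\log\ee\,\bm z^{\bm Z}=\sum_{j=1}^d\mu_j\big(w_j(\bm z)-1\big).
\end{equation}
The same function $K$ describes long records with distorted timing.

\begin{lemma}\label{lem:longrun}
Suppose that each event is reported after a finite non-negative delay.
Assume that the clusters, together with their delays, are independent, and that up to a time shift their law depends only on the founding component.
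If $\bm N^*(t)$ counts the events reported by time $t$, then
\[
\lim_{t\to\infty}t^{-1}\log\ee\,\bm z^{\bm N^*(t)}=K(\bm z),\qquad \bm z\in[0,1]^d.
\]
\end{lemma}

\begin{proof}
Let $w_j(u,\bm z)$ be the generating function of the part of a cluster reported within time $u$ of its founding.
The exponential formula for Poisson processes gives $\log\ee\,\bm z^{\bm N^*(t)}=\sum_j\mu_j\int_0^t(w_j(u,\bm z)-1)\dd u$.
By bounded convergence, $w_j(u,\bm z)\to w_j(\bm z)$ as $u\to\infty$.
\end{proof}

The lemma covers $\bm N$ itself and, for finite sojourn times, the departure process $\bm N-\bm Q$.

\subsection{Branching networks and their normal form}

Much of our argument applies to a wider class of models.

\begin{definition}[\textsc{Branching network}]\label{def:network}
A branching network starts with $I_j$ individuals of type $j\in[d]$.
Each individual of type $j$ has a number of children of type $i$ that is distributed as $\nu_{ij}$.
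All these numbers are independent, and $\pp(I_j=0)$, $\pp(I_j=1)$, and $\pp(\nu_{ij}=0)$ are positive.
The vector $\bm Z$ of total numbers of individuals is almost surely finite.
There is an edge $j\to i$ if $\pp(\nu_{ij}>0)>0$.
\end{definition}

The final size of a Hawkes process is the case of Poisson inputs $I_j$ and mixed Poisson offspring $\nu_{ij}$.

By an \textit{array} we mean a family $F=(F_{ij})_{i,j\in[d]}$ of functions holomorphic near $0\in\mathbb C$, with real Taylor coefficients and $F_{ij}(0)=1$.
By the implicit function theorem, the equations
\begin{equation}\label{eq:normal}
x_j=y_j\prod_{i=1}^dF_{ij}(x_i),\qquad j\in[d],
\end{equation}
have a unique holomorphic solution $\bm x(\bm y)=\bm y+O(\|\bm y\|^2)$ near $\bm y=\bm0$.
We call $\Psi(\bm y):=\sum_jx_j(\bm y)$ the \textit{transform} of the array.

\begin{lemma}\label{lem:normal}
Every branching network has an array $F$ and constants $c_j>0$ such that, near $\bm z=\bm0$,
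\[
\log\frac{\ee\,\bm z^{\bm Z}}{\pp(\bm Z=\bm0)}=\Psi(c_1z_1,\dots,c_dz_d).
\]
The law of $\bm Z$ and the pair $(\bm c,\Psi)$ determine each other.
For $i\neq j$, the edge $j\to i$ is absent if and only if $F_{ij}\equiv1$.
\end{lemma}

\begin{proof}
Put $f_{ij}(w)=\ee\, w^{\nu_{ij}}$ and $\chi_j(w)=\log(\ee\, w^{I_j}/\pp(I_j=0))$.
As $\chi_j(0)=0$ and $\chi_j'(0)>0$, the function $\chi_j$ has a local inverse $\omega_j$.
The cluster generating functions satisfy $w_j=z_j\prod_if_{ij}(w_i)$, and the left-hand side in the lemma is $\sum_j\chi_j(w_j)$.
The functions $x_j=\chi_j(w_j)$ solve \eqref{eq:normal} with $y_j=c_jz_j$, where
\begin{equation}\label{eq:arraydef}
c_j=\chi_j'(0)\prod_{i=1}^df_{ij}(0),
\qquad
F_{ij}(x)=\frac{f_{ij}(\omega_i(x))}{f_{ij}(0)}\Big(\frac{x\,\omega_i'(0)}{\omega_i(x)}\Big)^{\bm1_{\{i=j\}}}.
\end{equation}
Comparing linear terms gives $c_j=\pp(\bm Z=\bm e_j)/\pp(\bm Z=\bm0)$, so the law determines $\bm c$ and then $\Psi$.
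Conversely, $(\bm c,\Psi)$ determines all ratios $\pp(\bm Z=\bm k)/\pp(\bm Z=\bm0)$, and hence the law.
The last claim is clear from \eqref{eq:arraydef}.
\end{proof}

For a Hawkes process we have $\chi_j(w)=\mu_jw$, so that
\begin{equation}\label{eq:hawkesarray}
x_j=\mu_jw_j,
\qquad
F_{ij}(x)=\frac{\ee\, e^{A_{ij}(x/\mu_i-1)}}{\ee\, e^{-A_{ij}}}.
\end{equation}
Hence $F_{ij}$ is the moment generating function of a non-negative random variable, namely $A_{ij}/\mu_i$ under an exponentially tilted law.
It is analytic and positive on $(-\infty,\mu_i)$, however heavy the tail of $A_{ij}$.

\section{Joint Transforms as Sums of Residues}\label{sec:residues}

The transform depends on the array through the coupled system \eqref{eq:normal}.
In this section we find coordinates in which the system decouples.

For each $i\in[d]$, define a curve $\bm\gamma_i=(\gamma_{i1},\dots,\gamma_{id})$ by
\begin{equation}\label{eq:gamma}
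\gamma_{ij}(x):=\frac{\bm1_{\{i=j\}}}{x}-\frac{F_{ij}'(x)}{F_{ij}(x)}.
\end{equation}
Only its $i$-th coordinate has a pole at $0$.
With $\Res$ denoting the residue at $x=0$, define a linear functional on polynomials $P$ in $d$ variables by
\[
\ell(P):=\sum_{i=1}^d\Res P(\bm\gamma_i(x)).
\]

\begin{proposition}\label{prop:residue}
Let $p_j=y_j\,\partial\Psi/\partial y_j$.
For $\bm y$ near $\bm0$,
\begin{equation}\label{eq:residue}
\Psi(\bm y)=\sum_{n=1}^\infty\frac1n\sum_{i=1}^d\Res\,\langle\bm p,\bm\gamma_i(x)\rangle^n,
\end{equation}
where $\langle\bm p,\bm\gamma\rangle=\sum_jp_j\gamma_j$.
Two arrays have the same transform if and only if they have the same functional $\ell$.
\end{proposition}

\begin{proof}
Take $\bm y$ small with non-zero coordinates, so that all $x_j$ and $p_j$ are non-zero.
Logarithmic differentiation of \eqref{eq:normal} gives $\mathrm dy_j/y_j=\sum_i\gamma_{ij}(x_i)\dd x_i$.
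Therefore
\[
\sum_i\mathrm dx_i=\mathrm d\Psi=\sum_jp_j\frac{\mathrm dy_j}{y_j}=\sum_i\langle\bm p,\bm\gamma_i(x_i)\rangle\dd x_i.
\]
Since $\bm x$ is a local coordinate system, $x_i$ is a zero of the one-variable function $h(x)=1-\langle\bm p,\bm\gamma_i(x)\rangle$.

Fix a small circle around $0$.
For small $\bm p$ we have $|h-1|<1$ on this circle, so $h$ has as many zeros as poles inside it.
Its only pole is the simple one at $0$, and so its only zero is $x_i$.
The residue theorem and an integration by parts give
\[
x_i=\frac1{2\pi\ii}\oint x\frac{h'(x)}{h(x)}\dd x=-\frac1{2\pi\ii}\oint\log h(x)\dd x=\sum_{n=1}^\infty\frac1n\Res\,\langle\bm p,\bm\gamma_i(x)\rangle^n.
\]
Summing over $i$ proves \eqref{eq:residue}, which extends to all small $\bm y$ by continuity.

Write the right-hand side of \eqref{eq:residue} as $\Xi(\bm p)$.
The map $\bm y\mapsto\bm p=\bm y+O(\|\bm y\|^2)$ is locally invertible and is determined by $\Psi$.
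Hence $\Psi$ determines $\Xi$.
The Taylor coefficients of $\Xi$ are known positive multiples of the values of $\ell$ on the non-constant monomials, and $\ell(1)=0$.
So $\Psi$ determines $\ell$.

Conversely, $\ell$ determines $\Xi(\bm p)=\sum_jp_j+O(\|\bm p\|^2)$.
Let $\Psi_n$ be the homogeneous part of $\Psi$ of degree $n$, so that $\sum_jp_j=\sum_nn\Psi_n$.
The terms of degree $n$ in $\Psi=\Xi(\bm p)$ express $(1-n)\Psi_n$ through $\Xi$ and $\Psi_1,\dots,\Psi_{n-1}$.
As $\Psi_1=\sum_jy_j$, this determines $\Psi$ by induction.
\end{proof}

\begin{remark}
By \eqref{eq:normal}, the graph of $\Psi$ as a function of $(\log y_1,\dots,\log y_d)$ is a sum of $d$ curves, with tangent vectors $(\bm\gamma_i,1)$.
It is thus a hypersurface of translation, and identification asks whether such a decomposition is unique.
Lie showed that a non-developable surface with two such decompositions comes from a plane quartic; see \cite{L83}.
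Proposition~\ref{prop:rigid} below is a counterpart of this fact, proved directly.
\end{remark}

\section{Identification from Total Counts}\label{sec:total}

We first determine what happens when two different arrays have the same transform.
We then show that this cannot happen for Hawkes processes.

\subsection{Rigidity}

Let $F$ and $\tilde F$ be arrays with the same transform.
Setting $y_k=0$ for all $k\neq j$ leaves $\Psi=x_j$, whose inverse function is $x/F_{jj}(x)$.
Hence
\begin{equation}\label{eq:diagonal}
F_{jj}=\tilde F_{jj},\qquad j\in[d].
\end{equation}
Now fix two distinct indices, and label them $1$ and $2$.
Write the first two coordinates of $\bm\gamma_1$ and $\bm\gamma_2$ as
\[
(\gamma_{11},\gamma_{12})=(\xi,u),\qquad(\gamma_{21},\gamma_{22})=(v,\eta).
\]
By \eqref{eq:diagonal}, the corresponding pairs for $\tilde F$ are $(\xi,\tilde u)$ and $(\tilde v,\eta)$.
Put $u_0=u(0)$, $v_0=v(0)$, and $v_1=v'(0)$, and likewise with tildes.
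The first two coordinates of the other curves are holomorphic at $0$.
Proposition~\ref{prop:residue} therefore gives, for every polynomial $P$ in two variables,
\begin{equation}\label{eq:moment}
\Res\big[P(\xi,u)-P(\xi,\tilde u)\big]+\Res\big[P(v,\eta)-P(\tilde v,\eta)\big]=0.
\end{equation}
The choice $P=X_1X_2$ shows that
\begin{equation}\label{eq:delta}
\delta:=v_0-\tilde v_0=\tilde u_0-u_0.
\end{equation}

\begin{proposition}\label{prop:rigid}
If $\delta=0$, then $F_{12}=\tilde F_{12}$ and $F_{21}=\tilde F_{21}$.
If $\delta\neq0$, then
\begin{equation}\label{eq:ratio}
\frac{\tilde F_{12}}{F_{12}}=\frac{\xi-v_0}{\xi-\tilde v_0},
\end{equation}
and there is a monic real polynomial $\Delta$ of degree four such that
\begin{equation}\label{eq:quartic}
(\xi')^2=\Delta(\xi),\qquad \Delta(v_0)=v_1^2,\qquad\Delta(\tilde v_0)=\tilde v_1^2.
\end{equation}
The same statements hold with the indices $1$ and $2$ interchanged.
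\end{proposition}

\begin{proof}
We express the differences $u^k-\tilde u^k$ through $\xi$, and then compare $k=1,2,3$.

Take $P=X_1^mX_2^k$ in \eqref{eq:moment}, multiply by $T^{-m-1}$, and sum over $m\geqslant0$.
For a fixed small circle around $0$ and all large $|T|$, we obtain
\[
-\frac1{2\pi\ii}\oint\frac{u^k-\tilde u^k}{T-\xi}\dd x
=R_k(T):=\Res\Big[\frac{\eta^k}{T-v}-\frac{\eta^k}{T-\tilde v}\Big].
\]
The integrand on the left is holomorphic at $0$.
By the argument principle, $T-\xi$ has exactly one zero inside the circle, and this zero is simple.
Taking $T=\xi(x)$ with $x\neq0$ small, we conclude that
\begin{equation}\label{eq:power}
u^k-\tilde u^k=\xi'\,R_k(\xi),\qquad k\geqslant1.
\end{equation}
Since $\eta^k$ has a pole of order $k$, expanding in powers of $v-v_0$ and $\tilde v-\tilde v_0$ gives
\begin{equation}\label{eq:Rk}
R_k(T)=\sum_{n=0}^{k-1}\left(\frac{\Res[\eta^k(v-v_0)^n]}{(T-v_0)^{n+1}}-\frac{\Res[\eta^k(\tilde v-\tilde v_0)^n]}{(T-\tilde v_0)^{n+1}}\right).
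\end{equation}
Thus $R_k$ is a real rational function.
In particular, $R_1=\delta/D$ with $D(T):=(T-v_0)(T-\tilde v_0)$, and
\begin{equation}\label{eq:difference}
u-\tilde u=\frac{\delta\,\xi'}{D(\xi)}.
\end{equation}

If $\delta=0$, then $u=\tilde u$, and so $F_{12}=\tilde F_{12}$.
By \eqref{eq:delta}, interchanging the indices only changes the sign of $\delta$, so $F_{21}=\tilde F_{21}$ as well.

Let $\delta\neq0$.
The two sides of \eqref{eq:difference} are the logarithmic derivatives of the two sides of \eqref{eq:ratio}, which both equal $1$ at $x=0$.
This proves \eqref{eq:ratio}.
Next put $r_k=R_k/R_1$.
By \eqref{eq:power}, $u+\tilde u=r_2(\xi)$ and $u^2+u\tilde u+\tilde u^2=r_3(\xi)$, so that $u\tilde u=(r_2^2-r_3)(\xi)$.
By \eqref{eq:Rk}, the only possible finite poles of $r_k$ are $v_0$ and $\tilde v_0$, and
\begin{equation}\label{eq:poles}
\lim_{T\to v_0}(T-v_0)^{k-1}r_k(T)=v_1^{k-1},
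\qquad
\lim_{T\to\tilde v_0}(T-\tilde v_0)^{k-1}r_k(T)=\tilde v_1^{k-1}.
\end{equation}
The double poles of $r_2^2$ and $r_3$ therefore cancel.
It follows that $S:=Dr_2$ and $\Pi:=D(r_2^2-r_3)$ are polynomials.
Now \eqref{eq:difference} gives
\[
\delta^2(\xi')^2=D(\xi)^2\big((u+\tilde u)^2-4u\tilde u\big)=(S^2-4D\Pi)(\xi).
\]
Set $\Delta=(S^2-4D\Pi)/\delta^2$.
As $x\to0$, we have $\xi\to\infty$ and $(\xi')^2/\xi^4\to1$, so $\Delta$ is monic of degree four.
Finally, \eqref{eq:poles} gives $S(v_0)=\delta v_1$ and $S(\tilde v_0)=-\delta\tilde v_1$, which completes \eqref{eq:quartic}.
\end{proof}

\subsection{Hawkes processes}

The differential equation in \eqref{eq:quartic} is that of an elliptic function.
The next lemma shows that a non-negative jump can satisfy it only in the most degenerate way.

\begin{lemma}\label{lem:mgf}
Let $G$ be the moment generating function of a non-negative random variable, finite near $0$.
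Suppose that $\xi=1/x-G'/G$ satisfies $(\xi')^2=\Delta(\xi)$ near $0$, with $\Delta$ a monic real quartic.
Then $G(x)=e^{\kappa x}$ and $\Delta(T)=(T+\kappa)^4$ for some $\kappa\geqslant0$.
\end{lemma}

\begin{proof}
By analytic continuation, the equation holds on $(-\infty,0)$.
There, $G'/G$ is non-negative and non-decreasing, with a limit $\kappa\geqslant0$ at $-\infty$.
The function
\[
s(x):=-\kappa-\xi(x)=\frac1{|x|}+\frac{G'(x)}{G(x)}-\kappa\geqslant\frac1{|x|}
\]
has positive derivative and maps $(-\infty,0)$ onto $(0,\infty)$.
Hence $\Delta(-\kappa-r)>0$ for all $r>0$, and separation of variables gives
\begin{equation}\label{eq:time}
|x|=\int_{s(x)}^\infty\frac{\mathrm dr}{\sqrt{\Delta(-\kappa-r)}},\qquad x<0.
\end{equation}
Suppose that the monic quartic $r\mapsto\Delta(-\kappa-r)$ is not $r^4$.
Then it vanishes to order at most three at $0$, so it is at least $cr^3$ on $(0,\infty)$ for some $c>0$.
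By \eqref{eq:time}, $|x|\leqslant2(c\,s(x))^{-1/2}\leqslant2(|x|/c)^{1/2}$, which fails for large $|x|$.
Thus $\Delta(T)=(T+\kappa)^4$.
Now \eqref{eq:time} reads $s(x)=1/|x|$, that is, $G'/G=\kappa$.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:main}
Consider two $d$-dimensional general Hawkes processes with almost surely finite clusters.
Their decay functions, and their reporting delays as in Lemma~\ref{lem:longrun}, may differ.
The following statements are equivalent:
\begin{enumerate}
\item[(i)] the limits $\lim_{t\to\infty}t^{-1}\log\ee\,\bm z^{\bm N^*(t)}$ agree for $\bm z\in[0,1]^d$;
\item[(ii)] the final sizes $\bm Z$ and $\tilde{\bm Z}$ have the same law;
\item[(iii)] $\bm\mu=\tilde{\bm\mu}$, and $A_{ij}$ and $\tilde A_{ij}$ have the same law for all $i,j\in[d]$.
\end{enumerate}
In particular, either of \textup{(i)} and \textup{(ii)} implies that the Hawkes graphs coincide.
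\end{theorem}

\begin{proof}
Lemma~\ref{lem:longrun} shows that (i) and (ii) are equivalent, and the cluster representation shows that (iii) implies (ii).
Assume (ii).
By Lemma~\ref{lem:normal}, the two processes have the same $\bm c$, and their arrays \eqref{eq:hawkesarray} have the same transform.

We claim that $F=\tilde F$.
By \eqref{eq:diagonal} and Proposition~\ref{prop:rigid}, it suffices to show that $\delta=0$ for each pair of indices.
Suppose that $\delta\neq0$ for the pair $1,2$.
Lemma~\ref{lem:mgf}, applied to $F_{11}$ and $F_{22}$, gives
\[
\xi=\frac1x-\kappa_1,\qquad\eta=\frac1x-\kappa_2,\qquad\Delta(T)=(T+\kappa_1)^4.
\]
Define
\[
a=u_0+\kappa_2,\qquad\tilde a=\tilde u_0+\kappa_2,\qquad b=v_0+\kappa_1,\qquad\tilde b=\tilde v_0+\kappa_1,
\]
so that $b-\tilde b=\tilde a-a=\delta$.
We show that these four numbers are non-negative and sum to zero.

By \eqref{eq:ratio} and analytic continuation,
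\[
(1-\tilde bx)\tilde F_{12}(x)=(1-bx)F_{12}(x),\qquad x\leqslant0.
\]
Both $F_{12}$ and $\tilde F_{12}$ are positive on this half-line, and $b\neq\tilde b$.
So neither linear factor can vanish there, which means that $b,\tilde b\geqslant0$.
Interchanging the indices gives $a,\tilde a\geqslant0$.

Moment generating functions are log-convex, so $v_1=-(\log F_{21})''(0)\leqslant0$, and likewise $\tilde v_1\leqslant0$.
Hence \eqref{eq:quartic} gives $v_1=-b^2$ and $\tilde v_1=-\tilde b^2$.
The choice $P=(X_1+\kappa_1)(X_2+\kappa_2)^2$ in \eqref{eq:moment} now yields
\[
0=a^2-\tilde a^2+v_1-\tilde v_1=a^2-\tilde a^2-b^2+\tilde b^2=-\delta\,(a+\tilde a+b+\tilde b).
\]
All four numbers therefore vanish, contradicting $\delta\neq0$.
This proves the claim.

As $F=\tilde F$ and $\bm c=\tilde{\bm c}$, the solutions of \eqref{eq:normal} coincide.
By \eqref{eq:hawkesarray}, $\mu_jw_j(\bm z)=\tilde\mu_j\tilde w_j(\bm z)$ near $\bm0$, so the two sides are the same power series.
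Since the clusters are finite, evaluation at $\bm z=(1,\dots,1)$ gives $\mu_j=\tilde\mu_j$.
Finally,
\begin{equation}\label{eq:recover}
\ee\, e^{-sA_{ij}}=\frac{F_{ij}(\mu_i(1-s))}{F_{ij}(\mu_i)},\qquad s\geqslant0,
\end{equation}
so $A_{ij}$ and $\tilde A_{ij}$ have the same law.
\end{proof}

\begin{corollary}\label{cor:continuity}
If the final sizes of a sequence of general Hawkes processes converge in law to the final size of a general Hawkes process, then the base rates converge to those of the limit, and so do the laws of the integrated jumps, in the weak topology.
\end{corollary}

\begin{proof}
See the Appendix.
\end{proof}

Given $n$ independent copies of $\bm Z$, choose a model whose final-size law minimizes, to within $1/n$, the total variation distance to the empirical law.
The fitted law converges to the true one almost surely, by the triangle inequality.
By Corollary~\ref{cor:continuity}, this procedure is strongly consistent for $\bm\mu$ and for the laws of all $A_{ij}$.

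\subsection{General branching networks}

The \textit{isolated law} at node $j$ is the law of $Z_j$ given that all other coordinates of $\bm Z$ vanish.
Its variance function $V(m)$ is the variance of its exponential tilt with mean $m$.
Following the terminology of \cite{L16}, we call node $j$ \textit{elliptic} if, for all small $m>0$,
\[
V(m)=m\sqrt{q(m)}\qquad\text{for a polynomial $q$ of degree at most four.}
\]
This property can be read off from the law of $\bm Z$.
It singles out a finite-dimensional family of isolated laws, which includes the Poisson, binomial, and negative binomial laws.

\begin{theorem}\label{thm:general}
Suppose that two branching networks have the same law of $\bm Z$.
Let $i\neq j$, and suppose that at least one of the nodes $i,j$ is not elliptic.
Then $F_{ij}=\tilde F_{ij}$ and $F_{ji}=\tilde F_{ji}$, so the networks have the same directed edges between $i$ and $j$.
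If they also have the same input laws, then the offspring laws along these edges agree.
\end{theorem}

\begin{proof}
Label the nodes $1$ and $2$.
Up to a shift of $\theta$ and an additive constant, the cumulant function of the isolated law at node $1$ is the solution $x(\theta)$ of $e^\theta=x/F_{11}(x)$, for $\theta$ near $-\infty$.
As $\mathrm d\theta/\mathrm dx=\xi$, the tilted mean and variance are $m=1/\xi$ and $V=-\xi'/\xi^3$.
If $\delta\neq0$, then \eqref{eq:quartic} gives $V(m)=m\sqrt{m^4\Delta(1/m)}$.
Node $1$ is then elliptic, and by symmetry so is node $2$.
Hence $\delta=0$, and the claims follow from Proposition~\ref{prop:rigid} and \eqref{eq:arraydef}.
\end{proof}

\section{Identification from a Single Snapshot}\label{sec:snapshot}

We now fix $t\in(0,\infty)$ and suppose that only the law of $(Q_1(t),Q_2(t))$ is known.
The other components are hidden, and their number is unknown.

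\subsection{Setting and extension of the transform}

We enlarge the model to allow common shocks, and assume the following throughout this section.
\begin{enumerate}
\item[(S1)] Given a non-negative measurable process $\bm\Lambda(\cdot)$, immigrants arrive as independent Poisson processes with rates $\mu_k+\Lambda_k(s)$, where $\mu_k>0$.
The process $\bm\Lambda$ is independent of the clusters and sojourn times, and $\sup_{s\leqslant t}\ee\Lambda_k(s)<\infty$ for all $k$.
\item[(S2)] All $B_{kl}$ have finite means, and $\pp(J_1>0)$ and $\pp(J_2>0)$ are positive.
\item[(S3)] For $k,l\in\{1,2\}$, we have $0<g_-\leqslant g_{kl}\leqslant g_+<\infty$ on $[0,t]$, for some constants $g_\pm$.
\end{enumerate}
No further structure is imposed on $\bm\Lambda$.
Assumption (S3) holds for all positive continuous decay functions, including $e^{-\alpha v}$ and $(c+v)^{-p}$ with $c>0$.

Write $L_{kl}(x)=\ee\, e^{-xB_{kl}}$ and $\bar F_l(u)=\pp(J_l>u)$, and let $*$ denote convolution on $[0,\infty)$.
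For $\sigma,\tau\in[0,1]$, define
\[
\Phi(\sigma,\tau):=-\log\ee\big[(1-\sigma)^{Q_1(t)}(1-\tau)^{Q_2(t)}\big],
\]
and put $\bm\sigma=(\sigma,\tau,0,\dots,0)$.
Consider the population of a cluster founded in component $l$ a time $u$ ago, and let $1-Y_l(u)$ be its generating function at $z_k=1-\sigma_k$.
Conditioning on the first generation, and then on $\bm\Lambda$, gives the equations of \cite[Sections 3--4]{KLM} in the form
\begin{gather}
Y_l=1-P_l+\sigma_l\bar F_lP_l,\qquad P_l(u):=\prod_{k=1}^dL_{kl}\big((g_{kl}*Y_k)(u)\big),\label{eq:fixed}\\
\Phi(\sigma,\tau)=-\log\ee\exp\Big(-\sum_{l=1}^d\int_0^t\big(\mu_l+\Lambda_l(t-u)\big)Y_l(u)\dd u\Big).\label{eq:Phi}
\end{gather}
We will use these equations for large $\sigma$ and $\tau$, where the generating series need not converge.

\begin{lemma}\label{lem:continuation}
For all $\sigma,\tau\geqslant0$, Eqn.~\eqref{eq:fixed} has a unique bounded non-negative solution on $[0,t]$, which is continuous in $(\sigma,\tau)$ for the supremum norm.
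The right-hand side of \eqref{eq:Phi} is continuous on $[0,\infty)^2$ and real-analytic on $(0,\infty)^2$.
It is therefore determined on $[0,\infty)^2$ by the law of $(Q_1(t),Q_2(t))$.
\end{lemma}

\begin{proof}
See the Appendix.
\end{proof}

From now on, $\Phi$ denotes this extension.

\subsection{Growth of the transform}

Let $W_l(u)=\int_0^uY_l(v)\dd v$.
By \eqref{eq:fixed}, $Y_l\leqslant1$ whenever $\sigma_l=0$.
From \eqref{eq:Phi} and Jensen's inequality we get
\begin{equation}\label{eq:Phibounds}
\mu_1W_1(t)\leqslant\Phi(\sigma,\tau)\leqslant C\big(1+W_1(t)+W_2(t)\big).
\end{equation}
Here and below, $c$ and $C$ are positive constants that depend only on the model and on $t$.
The hidden components contribute a factor between $c$ and $1$ to $P_l$, so that
\begin{equation}\label{eq:Pbounds}
c\leqslant\frac{P_l}{L_{1l}(g_{1l}*Y_1)\,L_{2l}(g_{2l}*Y_2)}\leqslant1,
\qquad
g_-W_k\leqslant g_{kl}*Y_k\leqslant g_+W_k,
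\end{equation}
for $k,l\in\{1,2\}$.

Fix $t_0\in(0,t]$ with $\bar F_1(t_0)>0$ and $\bar F_2(t_0)>0$.
Let $m$ be the inverse function of $M(x)=\int_0^x\mathrm dy/L_{11}(y)$.
It is an increasing concave bijection of $[0,\infty)$, and hence
\begin{equation}\label{eq:concave}
\min\{1,a\}\,m(s)\leqslant m(as)\leqslant\max\{1,a\}\,m(s),\qquad a,s\geqslant0.
\end{equation}
The next lemma shows that, up to constants, $\tau$ affects $W_1$ only through
\[
I(u):=\int_0^uL_{21}\big((g_{21}*Y_2)(v)\big)\dd v\leqslant u.
\]

\begin{lemma}\label{lem:growth}
For $\sigma\geqslant1$, $\tau\geqslant0$, and $u\in[0,t]$,
\begin{equation}\label{eq:growth}
c\,m\big(\sigma I(u\wedge t_0)\big)\leqslant W_1(u)\leqslant u+C\,m\big(\sigma I(u)\big).
\end{equation}
Moreover, $W_1(u)\leqslant C\,m(\sigma u)$ and $c\,m(\sigma)\leqslant\Phi(\sigma,0)\leqslant C\,m(\sigma)$.
\end{lemma}

\begin{proof}
On $[0,t_0]$, Eqns.~\eqref{eq:fixed} and \eqref{eq:Pbounds} give $W_1'\geqslant c\,\sigma L_{11}(g_+W_1)I'$ almost everywhere.
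Hence $M(g_+W_1)\geqslant c\,\sigma I$ there, and the lower bound follows from \eqref{eq:concave} and the monotonicity of $W_1$.
For the upper bound, put $U(u)=\sigma\int_0^u\bar F_1P_1\dd v$.
Then $U(u)\leqslant W_1(u)\leqslant u+U(u)$ and $U'\leqslant\sigma L_{11}(g_-U)I'$.
Thus $M(g_-U)\leqslant g_-\sigma I$, which proves \eqref{eq:growth}.

By concavity, $u\leqslant t\,m(u)/m(t)\leqslant C\,m(\sigma u)$, so $W_1(u)\leqslant C\,m(\sigma u)$.
If $\tau=0$, then $Y_2\leqslant1$, so $W_2(t)\leqslant t$ and $I(t_0)\geqslant t_0L_{21}(\|g_{21}\|)$.
The last claim now follows from \eqref{eq:Phibounds}.
\end{proof}

\subsection{Recovering the edges}

We call $B_{jj}$ \textit{doubling} if there is a $\vartheta>0$ with $L_{jj}(2x)\geqslant\vartheta L_{jj}(x)$ for all $x\geqslant0$.
This holds if $\pp(B_{jj}\leqslant r)$ is of exact order $r^a$ as $r\downarrow0$, for some $a\geqslant0$, because $L_{jj}(x)$ is then of exact order $(1+x)^{-a}$.
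Examples are $B_{jj}\equiv0$ and the gamma, Weibull, and Lomax laws, the last of which have the power-law tails studied in \cite{KLM}.

\begin{theorem}\label{thm:snapshot}
Assume \textup{(S1)--(S3)}.
\begin{enumerate}
\item[(i)] $B_{11}>0$ almost surely if and only if $\Phi(\sigma,0)/\sigma\to0$ as $\sigma\to\infty$.
\item[(ii)] Let $B_{11}$ be doubling. Then $B_{21}>0$ almost surely if and only if
\[
\inf_{\sigma\geqslant1,\ \tau\geqslant0}\frac{\Phi(\sigma,\tau)}{\Phi(\sigma,0)}=0.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
We have $m'(s)=L_{11}(m(s))\to\pp(B_{11}=0)$ as $s\to\infty$, so $m(s)/s$ has the same limit.
Part (i) follows from Lemma~\ref{lem:growth}.

For part (ii), suppose first that $\pp(B_{21}=0)>0$.
Then $I(t_0)\geqslant t_0\,\pp(B_{21}=0)$ for every $\sigma$ and $\tau$.
By \eqref{eq:Phibounds} and Lemma~\ref{lem:growth}, $\Phi(\sigma,\tau)\geqslant c\,m(\sigma)$, and the infimum is positive.

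Now let $B_{21}>0$ almost surely.
We will choose $\tau$ large enough to make $I(t)$ small, while keeping $W_2(t)$ bounded as $\sigma\to\infty$.
The doubling condition gives $M(2x)\leqslant2M(x)/\vartheta$, that is, $m(\vartheta s/2)\leqslant m(s)/2$.
By iteration,
\begin{equation}\label{eq:rho}
\rho(\varepsilon):=\sup_{s>0}\frac{m(\varepsilon s)}{m(s)}\longrightarrow0\qquad\text{as }\varepsilon\downarrow0.
\end{equation}
Fix $r\in(0,t_0]$, and take $H>r$ such that $L_{21}(g_-H)\leqslant r$.
The positive constants $c_1,c_2,C_1$ below may depend on $r$ and $H$, but not on $\sigma\geqslant1$ or $\tau$.

\textit{Choice of $\tau$.}
If $W_2(r)\leqslant H$, then \eqref{eq:fixed}, \eqref{eq:Pbounds}, and the bound $W_1(u)\leqslant C\,m(\sigma u)$ give $Y_2(u)\geqslant c_1\tau L_{12}(C_1m(\sigma u))$ for $u\leqslant r$.
Consequently,
\begin{equation}\label{eq:taubound}
H\geqslant c_1\tau\int_0^rL_{12}\big(C_1m(\sigma u)\big)\dd u.
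\end{equation}
For fixed $\sigma$ this fails when $\tau$ is large, whereas $W_2(r)\leqslant r<H$ when $\tau=0$.
By continuity, there is a $\tau=\tau(\sigma)$ with $W_2(r)=H$.
We use this value from now on, so that \eqref{eq:taubound} holds.

\textit{Bounds on $W_1$.}
For $u\geqslant r$ we have $(g_{21}*Y_2)(u)\geqslant g_-H$, so $I(t)\leqslant(1+t)r$.
For $u\leqslant r$ we have $I(u)\geqslant uL_{21}(g_+H)$.
Hence $I(u\wedge t_0)\geqslant I(ur/t)\geqslant(ur/t)L_{21}(g_+H)$ for all $u\leqslant t$.
Lemma~\ref{lem:growth} yields
\begin{equation}\label{eq:W1}
W_1(t)\leqslant t+C\rho\big((1+t)r\big)\,m(\sigma),
\qquad
g_-W_1(u)\geqslant c_2\,m(\sigma u),\quad u\in[0,t].
\end{equation}

\textit{Bound on $W_2$.}
By \eqref{eq:rho}, there is an $\varepsilon\in(0,r/t]$, independent of $\sigma$, with $C_1\rho(\varepsilon)\leqslant c_2$.
Using \eqref{eq:fixed}, \eqref{eq:W1}, and then \eqref{eq:taubound}, we find
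\begin{align*}
W_2(t)&\leqslant t+\tau\int_0^tL_{12}\big(c_2m(\sigma u)\big)\dd u
\leqslant t+\tau\int_0^tL_{12}\big(C_1m(\varepsilon\sigma u)\big)\dd u\\
&\leqslant t+\frac\tau\varepsilon\int_0^rL_{12}\big(C_1m(\sigma u)\big)\dd u
\leqslant t+\frac{H}{c_1\varepsilon}.
\end{align*}

Thus $W_2(t)$ stays bounded while $m(\sigma)\to\infty$.
Combining \eqref{eq:Phibounds}, \eqref{eq:W1}, and Lemma~\ref{lem:growth} gives
\[
\limsup_{\sigma\to\infty}\frac{\Phi(\sigma,\tau(\sigma))}{\Phi(\sigma,0)}\leqslant C\rho\big((1+t)r\big),
\]
where $C$ does not depend on $r$.
Letting $r\downarrow0$ completes the proof.
\end{proof}

By Lemma~\ref{lem:continuation}, both criteria depend only on the law of $(Q_1(t),Q_2(t))$.
Applying them to each ordered pair of observed components gives the following.

\begin{corollary}\label{cor:snapshot}
Let $O$ be a set of at least two observed components.
Consider models in which \textup{(S1)--(S3)} hold for each pair in $O$, each $B_{jj}$ with $j\in O$ is doubling, and each $B_{ij}$ with $i,j\in O$ is either identically zero or almost surely positive.
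Within this class, the bivariate laws of $(Q_i(t),Q_j(t))$, $i,j\in O$, at one time $t$ determine all directed edges and loops of the Hawkes graph within $O$.
\end{corollary}

\begin{remark}
The empty start is not essential.
In a stable stationary process, the excitation left by events before time $0$ can be absorbed into $\bm\Lambda$.
Taking $J_j\equiv\infty$, Corollary~\ref{cor:snapshot} therefore applies to the counts of a stationary Hawkes process in a single time bin.
It also applies to the steady-state law of $\bm Q$ when the observed components have sojourn times of at most $t$.
An atom of $J_j$ at $0$ represents under-reporting at an unknown rate.
\end{remark}

\section{Examples}\label{sec:examples}

In this section $d=2$.
The first example makes Theorem~\ref{thm:main} explicit, and the others mark its limits.

\begin{example}[\textsc{Small outbreaks}]
The ratios $\pp(\bm Z=\bm k)/\pp(\bm Z=\bm0)$ with $|\bm k|\leqslant n$ determine $\Psi$, and hence $\ell$, up to degree $n$.
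For $n=4$ they give $\alpha=F_{11}'(0)$, $\beta=F_{22}'(0)$, and $\ell_{mk}=\ell((X_1+\alpha)^m(X_2+\beta)^k)$ for $m,k\leqslant2$.
With $a=\beta-F_{12}'(0)$ and $b=\alpha-F_{21}'(0)$, the residues are
\[
\ell_{11}=a+b,\quad\ell_{21}=u'(0)+b^2,\quad\ell_{12}=a^2+v'(0),\quad\ell_{22}=2au'(0)+2bv'(0).
\]
Elimination leaves
\[
\ell_{11}a^2+(\ell_{21}-\ell_{12}-\ell_{11}^2)\,a+\ell_{11}\ell_{12}-\tfrac12\ell_{22}=0.
\]
So if $\ell_{11}\neq0$, outbreaks of size at most four leave at most two candidates for $(F_{12}'(0),F_{21}'(0))$.
For a Hawkes process, the edge $j\to i$ is present exactly when $F_{ij}'(0)>0$.
\end{example}

\begin{example}[\textsc{No fixed order suffices}]
Fix $n\geqslant1$.
By Gauss--Laguerre quadrature, there is a random variable $U$ with values in a bounded interval $[0,\kappa]$ whose first $n$ moments are those of the standard exponential law.
Consider the arrays with $F_{11}=\tilde F_{11}=e^{\kappa x}$, $F_{22}=\tilde F_{22}=1$, and
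\[
F_{12}=\ee\, e^{xU},\quad F_{21}=\ee\, e^{x(\kappa-U)},\qquad\tilde F_{12}=1,\quad\tilde F_{21}=e^{\kappa x}.
\]
Up to degree $n$, the first system \eqref{eq:normal} reads $x_1(1+x_2)=y_1e^{\kappa\Psi}$ and $x_2(1-x_1)=y_2$.
Adding gives $\Psi=y_1e^{\kappa\Psi}+y_2$, which is also the equation for $\tilde\Psi$.
For small $c>0$, take $\bm\mu=\bm x(c,c)$ and define $A_{ij}$ by \eqref{eq:recover}, and do the same for $\tilde F$.
This yields two stable Hawkes processes with $c_1=c_2=c$.
They have the same ratios $\pp(\bm Z=\bm k)/\pp(\bm Z=\bm0)$ for all $|\bm k|\leqslant n$, but only the first has the edge $2\to1$.
\end{example}

\begin{example}[\textsc{Shared jumps}]\label{ex:shared}
The independence of jumps across targets, which is part of the model in \cite{KLM}, cannot be dropped.
Give each event a single standard exponential magnitude $E$, and let
\[
\bm\mu=(2,1),\qquad A_{11}=A_{21}=\tfrac23E,\qquad A_{12}=0,\qquad A_{22}=\tfrac16E.
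\]
This process is stable, and its only cross edge is $1\to2$.
Its cluster generating functions satisfy $w_1(7-2w_1-2w_2)=3z_1$ and $w_2(7-w_2)=6z_2$.
Hence $s=2w_1+w_2=K+3$ solves $s(7-s)=6(z_1+z_2)$.
The law of $\bm Z$ is therefore exchangeable, and the mirror-image model, whose only cross edge is $2\to1$, has the same law.
\end{example}

\begin{example}[\textsc{Elliptic exceptions}]\label{ex:elliptic}
The exceptional case in Theorem~\ref{thm:general} does occur.
A degenerate instance is the bivariate negative binomial law of \cite{BN52}.
For $r>0$ and $0<p<\frac12$, its generating function is proportional to
\[
(1-pz_1-pz_2)^{-r}=(1-pz_2)^{-r}\Big(1-\frac{pz_1}{1-pz_2}\Big)^{-r}.
\]
The right-hand side describes negative binomial inputs and geometric offspring along $1\to2$, while the left-hand side is symmetric.

There are also instances in which the quartic has four distinct roots.
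Let $\zeta$ be the Weierstrass zeta function of the lattice $20\mathbb Z+20\ii\mathbb Z$, let $\kappa>0$, and consider the pair of elliptic functions
\[
\Gamma(x)=\big(\zeta(x)-\zeta(x-2)-\kappa,\ \zeta(x-4)-\zeta(x-6)-\kappa\big).
\]
Define two arrays through \eqref{eq:gamma} by
\[
\bm\gamma_1(x)=\Gamma(x),\quad\bm\gamma_2(x)=\Gamma(4+x),\qquad\tilde{\bm\gamma}_1(x)=\Gamma(2-x),\quad\tilde{\bm\gamma}_2(x)=\Gamma(6-x).
\]
Then $\ell(P)-\tilde\ell(P)$ is the sum of the residues of the elliptic function $P(\Gamma)$ over a period cell, which is zero.
By Proposition~\ref{prop:residue}, the arrays have the same transform.
They are different: the second coordinate of $\Gamma$ has order two, and takes equal values at two distinct points only if their sum is $10$ modulo the lattice, so $u_0\neq\tilde u_0$.
The Appendix shows that, for large $\kappa$, the two arrays belong to subcritical branching networks with the same law of $\bm Z$.
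\end{example}

\section{Conclusions}\label{sec:conclusions}

We have shown that event times are not needed to identify the contagion network of a general multivariate Hawkes process.
The law of the total counts determines the base rates and the laws of all integrated jumps, without exceptions.
Under the conditions of Corollary~\ref{cor:snapshot}, the directed graph is already determined by pairs of populations at one instant, despite hidden components and common shocks.

Two questions remain open.
We do not know whether a single snapshot determines the graph when the self-exciting jumps are bounded away from zero, since the transform then grows only logarithmically and our criterion does not apply.
We also give no rates of estimation.
The snapshot criterion relies on analytic continuation, so stable inference from it may require further assumptions.

\appendix

\section{Additional Proofs}

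\begin{proof}[Proof of Corollary~\ref{cor:continuity}]
Mark the objects of the $n$-th process by a superscript $(n)$.
Since $\pp(\bm Z^{(n)}=\bm0)=\exp(-\sum_j\mu_j^{(n)})$ has a positive limit, the base rates are bounded.
Since $\mu_j^{(n)}\geqslant c_j^{(n)}\to c_j>0$, they are bounded away from zero.
Considering the children of one immigrant gives
\[
\pp\big(Z_i^{(n)}\geqslant k\big)\geqslant\big(1-e^{-\mu_j^{(n)}}\big)\,\pp\big(\nu_{ij}^{(n)}\geqslant k\big).
\]
So the mixed Poisson variables $\nu_{ij}^{(n)}$ are tight, and hence so are their random means $A_{ij}^{(n)}$.

Let $(\bm\mu',(A_{ij}'))$ be a subsequential limit, and let $\bm Z'$ be the corresponding final size, a priori possibly infinite.
For each $\bm k$, the probability that the final size equals $\bm k$ is a polynomial in finitely many input and offspring probabilities.
These converge along the subsequence, so $\pp(\bm Z'=\bm k)=\pp(\bm Z=\bm k)$ for all $\bm k$.
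Thus $\bm Z'$ is almost surely finite, and, as all $\mu_j'$ are positive, so are the clusters of the limit.
By Theorem~\ref{thm:main}, every subsequential limit has the base rates and integrated jump laws of the given process.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:continuation}]
Let $\mathcal Y$ be the set of bounded measurable functions $\bm Y\colon[0,t]\to\mathbb C^d$ whose coordinates have non-negative real parts.
For complex $\sigma,\tau$ of modulus at most $R$, let $\mathcal T_{\bm\sigma}\bm Y$ be the right-hand side of the equation for $\bm Y$ in \eqref{eq:fixed}.
On the closed right half-plane, $L_{kl}$ is bounded by $1$ and has Lipschitz constant at most $\ee B_{kl}$.
Also, $\int_0^te^{-\beta v}g_{kl}(v)\dd v\to0$ as $\beta\to\infty$.
So, for large $\beta=\beta(R)$ and the norm $\|\bm Y\|_\beta=\max_l\sup_ue^{-\beta u}|Y_l(u)|$,
\begin{equation}\label{eq:contraction}
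\|\mathcal T_{\bm\sigma}\bm Y-\mathcal T_{\bm\sigma'}\bm Y'\|_\beta\leqslant\tfrac12\|\bm Y-\bm Y'\|_\beta+\max_l|\sigma_l-\sigma_l'|,\qquad\bm Y,\bm Y'\in\mathcal Y.
\end{equation}
For $\sigma,\tau\geqslant0$, the map $\mathcal T_{\bm\sigma}$ preserves non-negative functions.
The contraction principle gives existence, uniqueness, and continuity of the solution.
Continuity of $\Phi$ follows by bounded convergence.

Fix $\sigma_1^0,\sigma_2^0\in(0,R/2)$, with solution $\bm Y^0$, and put $\varepsilon=\min\{\sigma_1^0,\sigma_2^0,e^{-\beta t}/2\}$.
Let $\sigma_1,\sigma_2$ be complex, with $|\sigma_l-\sigma_l^0|<\varepsilon$.
We claim that $\mathcal T_{\bm\sigma}$ preserves the set $\{\bm Y\in\mathcal Y:\|\bm Y-\bm Y^0\|_\beta\leqslant2\varepsilon\}$.
The distance bound is preserved by \eqref{eq:contraction}.
To check the real parts, fix $l$ and $u$, and recall that $\sigma_l=\sigma_l^0=0$ for $l\geqslant3$.

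If $\sigma_l^0\bar F_l(u)\leqslant1$, then
\[
|1-\sigma_l\bar F_l(u)|\leqslant1-\sigma_l^0\bar F_l(u)+|\sigma_l-\sigma_l^0|\bar F_l(u)\leqslant1.
\]
As $|P_l(u)|\leqslant1$, the value $1-(1-\sigma_l\bar F_l(u))P_l(u)$ has non-negative real part.
If instead $\sigma_l^0\bar F_l(u)>1$, then $Y_l^0(u)\geqslant1$ by \eqref{eq:fixed}.
The new value is within $2\varepsilon e^{\beta t}\leqslant1$ of $Y_l^0(u)$, so again its real part is non-negative.
This proves the claim.

The iterates of $\mathcal T_{\bm\sigma}$ started at $\bm Y^0$ thus converge, uniformly in $u$ and $\bm\sigma$, to an element of $\mathcal Y$.
For real $\bm\sigma$, this limit is the non-negative solution.
Each iterate is holomorphic in $(\sigma_1,\sigma_2)$, because $L_{kl}(f)=\ee\, e^{-B_{kl}f}$ is an average of uniformly bounded holomorphic functions whenever $f$ is holomorphic with non-negative real part.
Hence the limit is holomorphic too.
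The exponential in \eqref{eq:Phi} is then almost surely holomorphic and bounded by $1$, so its expectation is holomorphic.
That expectation is positive at real points, and so $\Phi$ is real-analytic near $(\sigma_1^0,\sigma_2^0)$.
\end{proof}

\begin{proof}[Completion of Example~\ref{ex:elliptic}]
Let $h$ be the tree function, which solves $h(w)=we^{h(w)}$ with $h(0)=0$ and has non-negative coefficients.
Put $\psi_{ij}(x)=\log F_{ij}(x)-\bm1_{\{i=j\}}x$, and write $\psi_{ij}'(x)=\sum_{k\geqslant0}b_kx^k$.
This series converges for $|x|<2$, and $\psi_{ij}'-\kappa$ does not depend on $\kappa$.
For large $\kappa$ we therefore have $b_0\geqslant\sum_{k\geqslant1}|b_k|$.
By Lagrange inversion, the coefficient of $w^n$ in $\psi_{ij}(h(w))$ is
\[
\frac1n\sum_{k=0}^{n-1}b_k\frac{n^{n-1-k}}{(n-1-k)!}.
\]
It is non-negative, since the weights are non-increasing in $k$.

Take $c>0$ small, and put $\bm x^*=\bm x(c,c)$ and $r_j=x_j^*e^{-x_j^*}$, so that $h(r_j)=x_j^*$.
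Then
\[
\ee\, w^{I_j}=\exp\big(h(r_jw)-x_j^*\big),
\qquad
\ee\, w^{\nu_{ij}}=\exp\big(\psi_{ij}(h(r_iw))-\psi_{ij}(x_i^*)\big)
\]
define compound Poisson laws.
The offspring means tend to zero with $c$, so the network is subcritical for small $c$.
Here $\omega_j(x)=xe^{-x}/r_j$, and \eqref{eq:arraydef} returns the array $F$ together with $c_j=x_j^*/\prod_iF_{ij}(x_i^*)=c$.
The same construction applies to $\tilde F$, with the same $\kappa$ and $c$.
By Lemma~\ref{lem:normal}, the two networks have the same law of $\bm Z$.
\end{proof}

\end{document}
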